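\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\ap}{a_\perp}
\newcommand{\om}{\omega_\perp}
\newcommand{\Jex}{J_\mathrm{ex}}

\begin{document}

\title{Tunable antiferromagnetic spin exchange between mobile and localized fermions in displaced traps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the interorbital spin exchange of $^{173}$Yb in a state-dependent lattice becomes antiferromagnetic and widely tunable when the traps of the two orbitals are shifted sideways by about $0.1\,\mu$m.
In concentric traps, a singlet molecule lies tens of kilohertz below the entrance energy and provides a decay channel.
For contact interactions, we prove that the shift removes this level, and we derive upper and lower bounds on the singlet interaction that include all bands and the coupling of center-of-mass and relative motion.
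In an existing lattice, the exchange can be set between one half and more than five times the tunneling energy, and potential scattering can be canceled.
The scheme is static and SU($N$) symmetric.
\end{abstract}

\maketitle

A magnetic impurity in a metal is screened only if its exchange coupling to the conduction electrons is antiferromagnetic~\cite{Hewson}.
The size of this coupling sets the Kondo temperature, and spin-independent scattering off the impurity can suppress the effect.
A quantum simulator has to control both couplings while remaining stable against atom loss.

Alkaline-earth-like atoms are natural candidates~\cite{Gorshkov}.
A state-dependent lattice (SDL) pins atoms in the clock state $\ket{e}$ and leaves those in the ground state $\ket{g}$ mobile, and collisions are SU($N$) symmetric in the nuclear spin.
In $^{173}$Yb, where $N$ can be as large as six, singlet and triplet $eg$ pairs have scattering lengths $a^+=1878\,a_0$ and $a^-=220\,a_0$~\cite{Hofer}.
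The natural exchange is therefore ferromagnetic~\cite{Scazza,Cappellini}.

Riegger \emph{et al.}~\cite{Riegger} observed this exchange in an SDL, with an off-resonant strength of about $t_g/26$, where $t_g$ is the tunneling energy of $\ket{g}$ atoms.
They enhanced it with resonances that they attributed to center-of-mass (c.m.) excited states of the shallow singlet molecule, and predicted an antiferromagnetic sign on one flank.
The resonances also amplify atom loss, with initial rates of up to 52\,Hz.
The theory of such confinement-induced resonances is well developed~\cite{Zhang2016,Cheng,Zhang2018} and includes a numerical solution of the two-body lattice problem~\cite{Zhang2020}.

Recent work has concentrated on $^{171}$Yb, which is limited to $N=2$.
Its exchange is antiferromagnetic~\cite{Ono} but comes with strong potential scattering~\cite{Amaricci,Maki}.
A tweezer~\cite{Amaricci} or lattice shaking~\cite{Xu} can compensate the latter.
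Both methods shift the singlet and triplet energies equally, so they do not change the difference between them.
Schemes with spin-dependent driving~\cite{Nakagawa,Kanasz2018} give anisotropic couplings.

Here we use a transverse displacement between the $\ket{g}$ and $\ket{e}$ traps to lift the \emph{lowest} molecular level above the entrance energy.
The singlet channel then becomes weakly attractive, while the triplet channel stays repulsive.
Tuning interactions by separating traps is an established idea~\cite{Stock,Kanasz2015}, and Fu, Yu, and Cui~\cite{Fu} solved the one-channel problem for displaced tubes with free longitudinal motion.
We add the SDL, for which the problem no longer separates, and control it by operator inequalities.
To our knowledge, this gives the first static, SU($N$)-symmetric, antiferromagnetic coupling of order $t_g$ for $^{173}$Yb with no lower-lying shallow molecule.
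The work is analytical, and all numbers are evaluations of closed expressions.

We consider atoms of mass $m$ in harmonic tubes of frequency $\om$, with the axis for $\ket{e}$ shifted by $d$ from the axis for $\ket{g}$.
We write $\ap=\sqrt{2\hbar/m\om}$ and $D=d/\ap$.
Along the tubes, the two orbitals see potentials $V_{g,e}\sin^2kz$.
Energies are measured from the noninteracting ground state.
For examples we take the SDL of Ref.~\cite{Riegger}, with $2\pi/k=670$\,nm, recoil energy $E_r/h=2.57$\,kHz, $V_g=5.7E_r$, $V_e=3.3V_g$, and $t_g/h=140$\,Hz.

Without displacement, a low-lying molecule cannot be avoided.
A variational argument~\cite{SM} places a singlet state more than $h\times20$\,kHz below the entrance energy at $\om/2\pi=20$\,kHz, and more than $h\times35$\,kHz below it at 40\,kHz.
The argument also covers the geometries of Refs.~\cite{Cheng,Zhang2018,Zhang2020}.
A third atom can carry off this energy, which far exceeds the band gap.

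With displacement, the excited transverse modes enter through the function
\begin{equation}
C(D,\epsilon)=\sqrt{\frac2\pi}\int_0^\infty\!\frac{du}{\sqrt u}\Big\{\frac1{2u}-e^{\epsilon u}\big[f(u)-e^{-D^2}\big]\Big\},
\label{eq:C}
\end{equation}
where $f(u)=e^{-D^2\tanh(u/2)}/(1-e^{-2u})$ and $\epsilon<1$.
Up to conventions, this is the function of Ref.~\cite{Fu}, and $C(0,0)=1.460$ is Olshanii's constant~\cite{Olshanii}.

The SDL enters through five single-particle quantities.
Two are the overlap $I=\int w_g^2w_e^2\,dz$ of the Wannier functions and the peak density $n_\mathrm{max}$ of a filled spinless $\ket{g}$ band.
The others are the energy $G$ of the lowest band excitation, the zero-point energy $\Delta$ that a pair saves by moving as one particle, and a small correction $\eta$ given in Eq.~\eqref{eq:eta}.
For a pair energy $0\le E<\min(G,\hbar\om-\Delta)$, we define
\begin{align}
U_0&=2\hbar\om\ap I\,e^{-D^2},\\
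b&=2\sqrt{2\hbar\om(G+\Delta)}\;e^{-D^2}/(G-E),\\
A_1&=C\Big(D,\frac{E+\Delta}{\hbar\om}\Big)-\frac{\ap}{a^+}-b,\\
A_2&=C\Big(D,\frac{E+\Delta-\eta}{\hbar\om}\Big)-\frac{\ap}{a^+}.
\end{align}
Our main result is that, for contact interactions, the single condition $A_1>0$ implies three statements~\cite{SM}.

(i) At all energies up to $E$, a singlet pair is described exactly by motion in the lowest bands with an energy-dependent interaction $W$ that obeys
\begin{equation}
-E_B\le W\le0,\qquad E_B=\frac{n_\mathrm{max}}{I}\,\frac{U_0}{A_1}.
\label{eq:EB}
\end{equation}
In particular, there is no singlet state below $-E_B$.

(ii) The on-site element $U^+$ of $W$ at energy $E$ satisfies
\begin{equation}
U_0/A_2\;\le\;-U^+\;\le\;U_0/A_1 .
\label{eq:Uplus}
\end{equation}

(iii) In any normalized stationary singlet state with energy up to $E$, the contact~\cite{Tan} is at most
\begin{equation}
P_b=\frac{a^+}{\ap}\,\frac{E_B}{\hbar\om A_1}
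\label{eq:Pb}
\end{equation}
times that of the shallow molecule in free space.

No expansion in the scattering length, the number of bands, or the c.m.\ coupling is involved.
The triplet channel has only deeply bound states, and we treat it in the usual approximation that neglects them~\cite{SM}.
Both channels are then summarized by
\begin{equation}
U^\pm\simeq\frac{U_0}{\ap/a^\pm-C},
\label{eq:closed}
\end{equation}
with $C$ evaluated as in $A_1$.
For the singlet, this value lies within the bounds \eqref{eq:Uplus}.
In the tight-binding limit, each localized atom couples to the mobile atoms on its site through
\begin{equation}
\hat H_K=\Jex\,\hat{\mathbf S}_e\cdot\hat{\mathbf S}_g+U\hat n_g .
\label{eq:Kondo}
\end{equation}
Here $\Jex=U^--U^+$ and $U=[(N-1)U^++(N+1)U^-]/2N$.
The $\hat{\mathbf S}$ are SU($N$) generators, normalized to give spin-$1/2$ operators for $N=2$.

\begin{table}[t]
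\caption{Couplings for $\om/2\pi=40$\,kHz and $N=2$ at the band center. Energies are in units of $h\times$Hz. Ranges follow from Eq.~\eqref{eq:Uplus}, and $U^-$ follows from Eq.~\eqref{eq:closed}.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$D^2$ & 4 & 4.5 & 5 & 6\\
$d$ (nm) & 108 & 115 & 121 & 132\\ \hline
$-U^+$ & 576--758 & 294--338 & 155--168 & 46--47\\
$U^-$ & 142 & 90 & 58 & 23\\
$\Jex/t_g$ & 5.1--6.4 & 2.7--3.1 & 1.5--1.6 & 0.5\\
$U/\Jex$ & $-0.07(2)$ & $-0.03(1)$ & $0.01(1)$ & $0.09$\\
$E_B$ & 940 & 420 & 210 & 59\\
$P_b$ & 0.070 & 0.023 & 0.009 & 0.002
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:main} lists the resulting couplings.
The exchange is antiferromagnetic and 13 to more than 130 times stronger than the off-resonant value of Ref.~\cite{Riegger}.
Throughout this range $|U|<0.1\Jex$, compared with $U\simeq2.75\Jex$ for uncompensated $^{171}$Yb~\cite{Amaricci}.
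At $D^2=4$, a single collision at the band center exchanges the spins with probability $0.49$--$0.50$.
The maximum for any on-site coupling is $1/2$.

Displacement and confinement control the two couplings separately.
With $\kappa=C/\ap$, Eq.~\eqref{eq:closed} gives
\begin{equation}
-\frac{U^+}{U^-}=\frac{1/a^--\kappa}{\kappa-1/a^+}.
\end{equation}
Hence $\kappa$ alone fixes $U/\Jex$, and at fixed $\kappa$ both couplings scale as $e^{-D^2}/C^2$.
Potential scattering vanishes at
\begin{equation}
\kappa=\frac1{2N}\Big(\frac{N+1}{a^+}+\frac{N-1}{a^-}\Big),
\label{eq:kappa}
\end{equation}
which is $(34.5\,\mathrm{nm})^{-1}$ for $N=2$.
Along this line, $\Jex/h$ grows from about 60\,Hz at $D^2=6$, $\om/2\pi=28$\,kHz to about 800\,Hz at $D^2=4$, $\om/2\pi=53$\,kHz.
The tunneling energy does not change.

Statement (i) closes the shallow-molecule decay channel.
Two $\ket{g}$ atoms and one $\ket{e}$ atom on separate sites carry at most $h\times1.2$\,kHz of band energy, and forming a singlet pair releases at most $E_B$.
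For all columns of Table~\ref{tab:main}, the sum is far below $G=h\times7.7$\,kHz, and $A_1$ stays positive up to $E=G/2$.
Such a collision leaves all atoms in the lowest bands, so it is part of the Kondo dynamics and causes no loss.

Statement (iii) limits inelastic two-body decay at short range, whose rate is proportional to the contact~\cite{Braaten}.
At $\Jex\simeq1.5\,t_g$, the singlet rate is below 1\% of that of the shallow molecule.
For comparison, in the resonance model of Ref.~\cite{Riegger}, a level with coupling $t_b\sim t_g$ produces an exchange $\Jex$ with a molecular weight of about $(\Jex/t_b)^2$.
This weight is of order one for $\Jex\sim t_g$.

These results have two main limitations.
First, statements (i)--(iii) assume contact interactions and harmonic tubes of equal frequency, as do the models of Refs.~\cite{Riegger,Zhang2020}.
We estimate that the effective range increases $|U^+|$ by 30--45\% and moves the zero of $U$ in Table~\ref{tab:main} to $D^2\approx6$, while $A_1$ remains positive~\cite{SM}.
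The tubes must be harmonic over the distance $d$, which calls for a transverse lattice with a longer period than that of Ref.~\cite{Riegger}.

Second, the proofs concern pairs, and Eq.~\eqref{eq:Kondo} extends them to many atoms in the usual pairwise approximation.
We do not treat bound states of three or more atoms, recombination into deep molecules, or $ee$ collisions, so we do not predict a total loss rate.
The mobile atoms also repel each other strongly, as in Ref.~\cite{Riegger}, and a calculation of the Kondo temperature would have to include this.

In conclusion, a static displacement reverses the sign of the spin exchange in $^{173}$Yb and brings it to the scale of the tunneling energy.
It also removes the molecule that lies below the entrance energy in concentric traps.
Exchange and potential scattering can be set separately, and the singlet coupling is given in closed form with error bounds.
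Because the potentials do not depend on the nuclear spin, Eq.~\eqref{eq:kappa} also identifies the working point for the antiferromagnetic Coqblin-Schrieffer coupling~\cite{Coqblin} with up to six components.

\begin{thebibliography}{99}
\bibitem{Hewson} A. C. Hewson, \emph{The Kondo Problem to Heavy Fermions} (Cambridge University Press, 1993).
\bibitem{Gorshkov} A. V. Gorshkov \emph{et al.}, Nat. Phys. \textbf{6}, 289 (2010).
\bibitem{Hofer} M. H\"ofer \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 265302 (2015).
\bibitem{Scazza} F. Scazza \emph{et al.}, Nat. Phys. \textbf{10}, 779 (2014).
\bibitem{Cappellini} G. Cappellini \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 120402 (2014).
\bibitem{Riegger} L. Riegger, N. Darkwah Oppong, M. H\"ofer, D. R. Fernandes, I. Bloch, and S. F\"olling, Phys. Rev. Lett. \textbf{120}, 143601 (2018).
\bibitem{Zhang2016} R. Zhang, D. Zhang, Y. Cheng, W. Chen, P. Zhang, and H. Zhai, arXiv:1509.01350.
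\bibitem{Cheng} Y. Cheng, R. Zhang, P. Zhang, and H. Zhai, arXiv:1705.06878.
\bibitem{Zhang2018} R. Zhang and P. Zhang, arXiv:1804.03388.
\bibitem{Zhang2020} R. Zhang and P. Zhang, arXiv:1908.04482.
\bibitem{Ono} K. Ono, Y. Amano, T. Higomoto, Y. Saito, and Y. Takahashi, Phys. Rev. A \textbf{103}, L041303 (2021).
\bibitem{Amaricci} A. Amaricci, A. Richaud, M. Capone, N. Darkwah Oppong, and F. Scazza, arXiv:2505.14630.
\bibitem{Maki} J. Maki, L. Stocker, and O. Zilberberg, arXiv:2601.11449.
\bibitem{Xu} C. Xu and P. Zhang, arXiv:2611.40666.
\bibitem{Nakagawa} M. Nakagawa and N. Kawakami, arXiv:1506.02947.
\bibitem{Kanasz2018} M. Kan\'asz-Nagy \emph{et al.}, arXiv:1801.01132.
\bibitem{Stock} R. Stock, I. H. Deutsch, and E. L. Bolda, Phys. Rev. Lett. \textbf{91}, 183201 (2003).
\bibitem{Kanasz2015} M. Kan\'asz-Nagy, E. A. Demler, and G. Zar\'and, arXiv:1401.5798.
\bibitem{Fu} W. Fu, Z. Yu, and X. Cui, Phys. Rev. A \textbf{85}, 012703 (2012).
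\bibitem{SM} See the Supplemental Material below.
\bibitem{Olshanii} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998).
\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2952 (2008).
\bibitem{Braaten} E. Braaten and L. Platter, Phys. Rev. Lett. \textbf{100}, 205301 (2008).
\bibitem{Coqblin} B. Coqblin and J. R. Schrieffer, Phys. Rev. \textbf{185}, 847 (1969).
\bibitem{Bergeman} T. Bergeman, M. G. Moore, and M. Olshanii, Phys. Rev. Lett. \textbf{91}, 163201 (2003).
\end{thebibliography}

\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thetable}{S\arabic{table}}
\setcounter{table}{0}
\onecolumngrid
\newpage

\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\section{Two particles in displaced tubes}

We set $\hbar=m=1$ and write $\omega=\om$, so that $\ap^2=2/\omega$ and $E_r=k^2/2$.
Let $\mathcal E(V)$ be the bottom of the spectrum of $p^2/2+V\sin^2kz$, and define
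\begin{equation}
\Delta=\mathcal E(V_g)+\mathcal E(V_e)-\tfrac12\mathcal E(2V_g+2V_e).
\end{equation}
The subtracted term is the ground-state energy of a point particle of mass 2 in the potential $(V_g+V_e)\sin^2kZ$.

The transverse c.m.\ motion separates, and we leave it in its ground state, since exciting it only adds energy.
With relative coordinates $(\boldsymbol\rho,z)$ and the longitudinal c.m.\ coordinate $Z$, the free Hamiltonian is $H_0=h_\perp+h_\parallel$, where
\begin{align}
h_\perp&=-\nabla_\rho^2+\omega^2|\boldsymbol\rho-\mathbf d|^2/4-\omega,\\
h_\parallel&=p_z^2+p_Z^2/4+V_g\sin^2k(Z+z/2)+V_e\sin^2k(Z-z/2)-\mathcal E(V_g)-\mathcal E(V_e).
\end{align}
The levels of $h_\perp$ are $n\omega$.
Let $\ket{n}$ be the normalized projection of $\delta(\boldsymbol\rho)$ onto level $n$, and let $c_n/\pi\ap^2\ge0$ be the squared norm of that projection.
Mehler's formula gives
\begin{equation}
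\sum_{n\ge0}c_ne^{-nu}=f(u),\qquad c_0=e^{-D^2}.
\end{equation}
Inserting this into Eq.~\eqref{eq:C} yields
\begin{equation}
C(D,\epsilon)=C(D,0)-\sqrt2\sum_{n\ge1}c_n\big[(n-\epsilon)^{-1/2}-n^{-1/2}\big].
\label{eq:series}
\end{equation}
The series converges because $f(u)\simeq1/2u$ at small $u$, so that $\sum_{n\le M}c_n=O(M)$.

We first fix the interaction for $V_g=V_e=0$ and $p_Z=0$.
For $E<0$, the Green's function at contact, with its $1/4\pi r$ singularity removed, is
\begin{equation}
\int_0^\infty\! d\tau\Big[\frac{e^{E\tau}f(\omega\tau)}{\pi\ap^2\sqrt{4\pi\tau}}-\frac1{(4\pi\tau)^{3/2}}\Big]
=\frac{c_0}{2\pi\ap^2\sqrt{-E}}-\frac{C(D,E/\omega)}{4\pi\ap}.
\end{equation}
The Bethe-Peierls condition for scattering length $a$ sets this equal to $-1/4\pi a$.

To work with well-defined operators, we truncate $\delta(\boldsymbol\rho)$ at level $M$.
Let $T$ be the restriction to $z=0$, and let $B=T\sum_{n\le M}(c_n/\pi\ap^2)^{1/2}\bra{n}$, which maps pair wave functions to functions of $Z$.
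We take
\begin{equation}
H=H_0-\gamma B^\dagger B,\qquad
\frac{4\pi\ap}{\gamma}=C(D,0)-\frac{\ap}{a}+\sqrt2\sum_{n=1}^M\frac{c_n}{\sqrt n}.
\end{equation}
The sum diverges with $M$, so $\gamma>0$ for large $M$.
By Eq.~\eqref{eq:series}, this choice reproduces the Bethe-Peierls condition as $M\to\infty$.
The lattice potentials are bounded and do not alter the $1/r$ singularity, so the same $\gamma$ applies in the SDL.
The inequalities below hold for finite $M$ with the series \eqref{eq:series} truncated, and they pass to the limit.

Let $\Pi$ project onto $n=0$ and the lowest band of both atoms, and let $Q=1-\Pi$.
On the range of $Q$ we have $H_0\ge\min(G,\omega)$.
For $E$ below this value, define
\begin{equation}
K=BQ(H_0-E)^{-1}QB^\dagger,\qquad A(E)=4\pi\ap(1/\gamma-K).
\end{equation}
If $A(E)$ is strictly positive, the Birman-Schwinger principle shows that $QHQ-E$ is strictly positive as well.
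The $Q$ component can then be eliminated exactly by Feshbach projection.
Using $BQ(QHQ-E)^{-1}QB^\dagger=K(1-\gamma K)^{-1}$, we find
\begin{equation}
\Pi H\Pi-\Pi HQ(QHQ-E)^{-1}QH\Pi=\Pi H_0\Pi+W(E),\qquad
W(E)=-2\omega\ap e^{-D^2}\,\Pi T^\dagger A(E)^{-1}T\Pi .
\label{eq:W}
\end{equation}
Thus $E$ is in the spectrum of $H$ exactly when it is in the spectrum of $\Pi H_0\Pi+W(E)$.

Finally, let $R(\lambda)=T(h_\parallel+\lambda)^{-1}T^\dagger$, and let $R_Q(E)$ be $R(-E)$ with the lowest-band states left out.
Sorting $K$ by transverse level gives
\begin{equation}
A(E)=C(D,0)-\frac{\ap}{a}-2\sqrt{2\omega}\,\Big\{\sum_{n\ge1}c_n\Big[R(n\omega-E)-\frac1{2\sqrt{n\omega}}\Big]+c_0R_Q(E)\Big\}.
\label{eq:A}
\end{equation}

\section{Bounds on the singlet interaction}

We set $a=a^+$ and bound the operators in Eq.~\eqref{eq:A}.

\emph{Upper bound on $R$.}
At fixed $z$, the potential in $h_\parallel$ is
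\[
\tfrac12(V_g+V_e)-\Lambda\cos(2kZ+\theta),\qquad \Lambda=\tfrac12\big|V_ge^{ikz}+V_ee^{-ikz}\big|\le\tfrac12(V_g+V_e),
\]
with a phase $\theta$ that depends on $z$.
The ground-state energy of $p_Z^2/4-\Lambda\cos2kZ$ is concave and even in $\Lambda$, so it does not increase with $|\Lambda|$.
It is therefore lowest at $z=0$, which gives $h_\parallel\ge p_z^2-\Delta$.
Inversion reverses this inequality, and the kernel of $(p_z^2+x)^{-1}$ at the origin is $1/(2\sqrt x)$.
Hence
\begin{equation}
R(\lambda)\le\frac1{2\sqrt{\lambda-\Delta}}\qquad(\lambda>\Delta).
\label{eq:Rup}
\end{equation}

\emph{Upper bound on $R_Q$.}
Only states with $h_\parallel\ge G$ contribute to $R_Q$.
For $x\ge G$ and $\lambda\ge-E$, the ratio $(x+\lambda)/(x-E)$ is largest at $x=G$.
Thus $R_Q(E)\le R(\lambda)(G+\lambda)/(G-E)$.
Choosing $\lambda=G+2\Delta$ and using Eq.~\eqref{eq:Rup}, we obtain
\begin{equation}
0\le R_Q(E)\le\frac{\sqrt{G+\Delta}}{G-E}.
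\label{eq:RQ}
\end{equation}

\emph{Lower bound on $R$.}
Let $\chi(Z)=w_g(Z)w_e(Z)/\sqrt I$, and define
\begin{equation}
\eta=\eta_0+\frac{(V_g+V_e)E_r}{4(\omega-\Delta-E)},\qquad
\eta_0=\bra{\chi}\frac{p_Z^2}{4}+(V_g+V_e)\sin^2kZ\ket{\chi}-\tfrac12\mathcal E(2V_g+2V_e)\ge0.
\label{eq:eta}
\end{equation}
For every $\psi$, completing the square gives
\[
\bra\chi R(\lambda)\ket\chi\ge2\,\mathrm{Re}\langle\chi|T\psi\rangle-\bra\psi h_\parallel+\lambda\ket\psi .
\]
For $\lambda\ge\omega-E$, we choose $\psi=\chi(Z)e^{-\beta|z|}/2\beta$ with $\beta^2=\lambda-\Delta+\eta$.
The first term then equals $1/\beta$, and $\|\psi\|^2=1/4\beta^3$.
In the normalized state, $\langle p_z^2\rangle=\beta^2$, $\langle\sin kz\rangle=0$, and $\langle\cos kz\rangle=4\beta^2/(4\beta^2+k^2)$.
The potential energy exceeds its value at $z=0$ by
\[
\tfrac12(V_g+V_e)\langle\cos2kZ\rangle\big(1-\langle\cos kz\rangle\big)\le\frac{(V_g+V_e)E_r}{4\beta^2}\le\eta-\eta_0 .
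\]
The second term is therefore at most $(\beta^2+\lambda-\Delta+\eta)/4\beta^3=1/2\beta$, and
\begin{equation}
\bra\chi R(\lambda)\ket\chi\ge\frac1{2\sqrt{\lambda-\Delta+\eta}}.
\label{eq:Rlow}
\end{equation}

We insert Eqs.~\eqref{eq:Rup}, \eqref{eq:RQ}, and \eqref{eq:Rlow} into Eq.~\eqref{eq:A} and sum with Eq.~\eqref{eq:series}.
The result is
\begin{equation}
A(E)\ge A_1,\qquad\bra\chi A(E)\ket\chi\le A_2 .
\label{eq:sandwich}
\end{equation}
Since $K$ increases with energy, $A(E')\ge A_1$ also holds for all $E'\le E$.
If $A_1>0$, Eq.~\eqref{eq:W} is therefore valid at all these energies, with $0\le A^{-1}\le1/A_1$.

\emph{Proof of (i).}
A lowest-band state has the form $\phi=\sum_jw_g(z_g-j\pi/k)\,\phi_j(z_e)$, with $\|\phi\|^2=\sum_j\|\phi_j\|^2$.
By the Cauchy-Schwarz inequality,
\[
\|T\phi\|^2\le n_\mathrm{max}\|\phi\|^2,\qquad n_\mathrm{max}=\max_z\sum_jw_g(z-j\pi/k)^2 .
\]
Equation~\eqref{eq:W} then gives Eq.~\eqref{eq:EB}.
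For $E'<-E_B$, the operator $\Pi H_0\Pi+W(E')-E'$ is strictly positive, so $E'$ is not in the spectrum of $H$.

\emph{Proof of (ii).}
For two atoms on the same site, $T\phi=\sqrt I\,\chi$, and hence $U^+=-U_0\bra\chi A^{-1}\ket\chi$.
The Cauchy-Schwarz inequality gives $\bra\chi A^{-1}\ket\chi\ge1/\bra\chi A\ket\chi$.
Together with Eq.~\eqref{eq:sandwich}, this proves Eq.~\eqref{eq:Uplus}.

\section{Molecular states and decay}

\emph{Proof of (iii).}
The total quasimomentum is conserved.
The operator inequalities above hold for each of its values, and we take norms per unit cell.
A stationary state of energy $E'\le E$ with lowest-band component $\phi$ is
\[
\psi=\phi+Q(H_0-E')^{-1}B^\dagger\xi,\qquad\xi=4\pi\ap A(E')^{-1}B\phi .
\]
For $M\to\infty$ it behaves as $\xi(Z)/4\pi r$ at short distance, so its contact is proportional to $\|\xi\|^2$.
From $A^{-2}\le A^{-1}/A_1$ and $\|\phi\|\le1$,
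\begin{equation}
\|\xi\|^2\le\frac{4\pi\ap}{A_1}\,\big|\bra\phi W\ket\phi\big|\le\frac{4\pi\ap E_B}{A_1}.
\end{equation}
The free molecule $\xi e^{-r/a^+}/4\pi r$ is normalized for $\xi^2=8\pi/a^+$.
Dividing by this value and using $\ap^2=2/\omega$ gives Eq.~\eqref{eq:Pb}.

\emph{Concentric traps.}
For $d=0$ and no longitudinal potential, a singlet pair has a bound state $\Phi(\mathbf r)$.
Its binding energy $E_t$ solves $\zeta(1/2,E_t/2\omega)=-\ap/a^+$, where $\zeta$ is the Hurwitz zeta function~\cite{Bergeman}.
This gives $E_t/h=23$\,kHz at $\om/2\pi=20$\,kHz and $38$\,kHz at 40\,kHz.

In the SDL we use the trial state $\varphi(z_e)\Phi(\mathbf r)$, where $\varphi$ is the longitudinal ground state of the $\ket{e}$ atom, with a broad envelope if its potential is periodic.
The kinetic cross term vanishes because $\Phi$ is even in $z$.
The energy is therefore
\[
-E_t+\tfrac12V_g\big[1-\langle\cos2kz_e\rangle\langle\cos2kz\rangle\big]-\mathcal E(V_g).
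\]
Each transverse component of $\Phi$ is an exponential in $|z|$, so $\langle\cos2kz\rangle>0$.
Also $\langle\cos2kz_e\rangle\ge0$, because $\mathcal E(V_e)\le V_e/2$.
The same sign holds for the Gaussian ground state of a harmonic well.
The lowest singlet energy is thus at most
\begin{equation}
-E_t+V_g/2-\mathcal E(V_g).
\end{equation}
The last two terms add up to $h\times2.2$\,kHz for our lattice, and to zero if the $\ket{g}$ atoms move freely.

\section{Triplet channel and Kondo couplings}

If the triplet interaction is modeled by any potential $V\ge0$, its effective interaction is nonnegative.
Indeed, its expectation value in $\phi$ is the minimum of $\bra{\phi+q}V\ket{\phi+q}+\bra qH_0-E\ket q$ over all $q$ in the range of $Q$.
For every such model, $\Jex\ge U_0/A_2>0$.

For the value of $U^-$, we use Eq.~\eqref{eq:W} with $a=a^-$, which lowers $A$ by the constant $\ap/a^--\ap/a^+$.
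The lowered operator vanishes only on deeply bound triplet molecules with c.m.\ wave numbers near $17k$, where $\chi$ has negligible weight.
We neglect these states and replace $A$ by its mean value in $\chi$, which is close to $C-\ap/a^-$ by Eq.~\eqref{eq:sandwich}.
This gives Eq.~\eqref{eq:closed}.
The step is an approximation and is not used in statements (i)--(iii).

Equation~\eqref{eq:Kondo} involves the usual tight-binding simplifications.
Matrix elements that move the $\ket{e}$ atom are dropped together with its tunneling energy $t_e=h\times8$\,Hz.
Singlet elements between the on-site state and a $\ket{g}$ atom on a neighboring site are at most $(U_0/A_1)\sqrt{I_1/I}$, where $I_1=\int w_g(z-\pi/k)^2w_e(z)^2dz$ and $\sqrt{I_1/I}\approx0.02$.
Across the band, $A_1$ and $A_2$ deviate from their central values by no more than about 2\%.
The expressions for $\Jex$ and $U$ follow because $\hat{\mathbf S}_e\cdot\hat{\mathbf S}_g=-(N+1)/2N$ for antisymmetric spin states and $(N-1)/2N$ for symmetric ones.

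A $\ket{g}$ atom with dimensionless quasimomentum $q$ is transmitted through the impurity with amplitude $(1+e^{2i\delta^\pm})/2$, where $\tan\delta^\pm=-U^\pm/(2t_g\sin q)$.
The reflection amplitude is smaller by one.
For opposite initial spins, the exchange probability is thus $\frac12\sin^2(\delta^+-\delta^-)$.
At $D^2=4$ and $q=\pi/2$, the phase difference lies between $1.58$ and $1.68$.

\section{Parameter details}

The characteristic values of the Mathieu equation give
\[
\mathcal E(V_g)=1.993E_r,\quad\mathcal E(V_e)=4.063E_r,\quad\mathcal E(2V_g+2V_e)=6.741E_r,\quad G=2.983E_r .
\]
Hence $\Delta/h=6.90$\,kHz and $G/h=7.67$\,kHz.
Approximating each Wannier function by the mean of its two band-edge Mathieu functions gives $I=0.633k$, $n_\mathrm{max}=0.785k$, and $\eta_0<0.05E_r$.
At $\om/2\pi=40$\,kHz we have $\ap=54.06$\,nm, $\ap/a^+=0.544$, and $\ap/a^-=4.643$.
At the band center, $E/h=0.30$\,kHz and $\eta/h<1.4$\,kHz, so we evaluate $C$ at $\epsilon=0.180$ for $A_1$ and at $\epsilon=0.145$ for $A_2$.

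After the substitution $u=v^2$, the integrand of Eq.~\eqref{eq:C} is even and analytic in $v$, and the trapezoidal rule converges exponentially.
With step $1/2$ it reads
\begin{equation}
C\simeq\sqrt{\frac8\pi}\,\Big\{\frac{\pi^2}6+\frac14\Big[\frac{D^2}4+e^{-D^2}-\frac{1+\epsilon}2\Big]-\frac12\sum_{j\ge1}e^{\epsilon j^2/4}\big[f(j^2/4)-e^{-D^2}\big]\Big\}.
\end{equation}
This reproduces $C(0,0)=1.46035$, and at $D^2=1.26$, $\epsilon=0$ it gives the minimum value $0.791$ found in Ref.~\cite{Fu}.
For $D^2=4.5$ and $\epsilon=0.180$, the terms of the sum are $1.5075$, $0.1598$, $0.0231$, $0.0040$, $0.0006$, and $0.0001$.
Table~\ref{tab:SM} collects the intermediate values, which we expect to be accurate to about 1\%.
At $E=G/2$, the least favorable case is $D^2=4$, with $C=1.26$, $b=0.33$, and $A_1=0.39$.

\begin{table}[h]
\caption{Intermediate values for Table~\ref{tab:main}.}
\label{tab:SM}
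\begin{ruledtabular}
\begin{tabular}{ccccccc}
$D^2$ & $C(D,0.180)$ & $C(D,0.145)$ & $b$ & $A_1$ & $A_2$ & $U_0/h$ (Hz)\\ \hline
4 & 1.334 & 1.360 & 0.170 & 0.620 & 0.816 & 470\\
4.5 & 1.490 & 1.514 & 0.103 & 0.843 & 0.970 & 285\\
5 & 1.639 & 1.660 & 0.062 & 1.032 & 1.116 & 173\\
6 & 1.911 & 1.930 & 0.023 & 1.344 & 1.386 & 63.6
\end{tabular}
\end{ruledtabular}
\end{table}

The remaining statements are estimates.
The effective ranges are $r^+=216\,a_0$ and $r^-=126\,a_0$~\cite{Hofer}.
Taking the local collision energy to be $-\kappa^2$ replaces $\ap/a^\pm$ by $\ap/a^\pm+r^\pm C^2/2\ap$.
This lowers $A_1$ to $0.43$ at $D^2=4$ and to $0.96$ at $D^2=6$.
At the latter point, $U^+/h\approx-65$\,Hz and $U^-/h\approx22$\,Hz, so that $U\approx0$.

The displacement can be produced by adding a state-dependent force $m\om^2d\approx h\times3$\,MHz$/\mu$m to magic-wavelength tubes.
At an inflection point of the added potential, this leaves the trap frequencies equal to leading order.
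A 1\% change of the force changes $\Jex$ by about 12\%.
Scaling the repumping rates measured in Ref.~\cite{Riegger} to the required megahertz depths suggests photon scattering at several events per second, compared with $\Jex/\hbar\sim10^3\,\mathrm{s}^{-1}$.
We have assumed zero magnetic field.
The 1\,G bias of Ref.~\cite{Riegger} gives Zeeman energies comparable to $\Jex$ and would have to be reduced.

\end{document}
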